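\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{When can agents learn to agree without transfinite dialogues?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Like-minded agents who obey the sure thing principle reach a consensus on any state space if their dialogue may have transfinite length. We ask which message functions make long dialogues unnecessary. On large state spaces the answer is essentially a single family: priority rules, which rank the states and respond only to the first rank that is still possible. Every message function with short dialogues is a priority rule on all small events that avoid an exceptional set, whose size is bounded independently of the state space. For message functions that ignore the names of states we obtain an exact trichotomy. Either dialogues are uniformly bounded; or they take every ordinal length, but another procedure of bounded size yields consensus; or no procedure of bounded size does. Finally, Bayesian agents with countably many messages either follow a priority rule or have dialogues exceeding any given countable ordinal.

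\bigskip
\noindent JEL CLASSIFICATION: C70, D82, D83
\end{abstract}

\section{Introduction}

This paper is about the time it takes to agree. Finitely many agents hold private information and use a common rule to turn information into messages. They report to their neighbors, revise their information, and report again. For which rules can we bound the duration of this process without knowing how rich their information is? When no bound exists, could they agree sooner by talking in some other way?

With finite information partitions a consensus arrives in finite time \citep{gp,cave,bacharach,krasucki}. \citet{crescenzi} removes all restrictions on the state space. He shows that the sure thing principle and connected, reciprocal communication still produce a consensus, provided that the dialogue can run through the transfinite ordinals. His bound on its length grows with the state space. He gives an example in which infinite stages are needed and relates this need to the limited expressive power of the messages. This leaves open whether such examples are exceptional.

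We show that they are the norm, and we identify the exceptions. A \emph{priority rule} sorts the states into well-ordered ranks and attaches a message to each rank. An agent sends the message of the first rank that she cannot exclude. Dialogues under such a rule last about as long as its list of ranks, however large the state space is.

Our main result, Theorem \ref{thm:main}, is a converse. It assumes nothing about the message function beyond the sure thing principle. Suppose, for instance, that messages are real numbers and that all dialogues end before some fixed countable ordinal. Then, after at most $2^{2^{\aleph_0}}$ states are deleted, the message function is a priority rule on all countable events. An analogous statement holds for every ordinal and every set of messages.

We then obtain exact classifications, with no exceptional states or events, in two leading cases. Theorem \ref{thm:anon} treats message functions that do not distinguish between states with the same payoff-relevant content. Unless such a function is a priority rule, its dialogues attain every length allowed by Crescenzi's bound. Whether the agents can do better with another procedure depends on one further property. They can if and only if the rule never responds to two possibilities with a compromise that it would choose for neither. Theorem \ref{thm:bayes} treats Bayesian agents on countable state spaces. It implies that expected utility maximizers who announce one of finitely many actions can need more stages than any given countable ordinal, unless one action is optimal in every state of nature.

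Section \ref{sec:example} gives an example and Section \ref{sec:model} sets out the model. Section \ref{sec:results} contains the results and their proofs. Section \ref{sec:discussion} discusses earlier work and the scope of the results.

\section{Example}\label{sec:example}

Fix a limit ordinal $\delta>0$. Ann observes an even ordinal $\xi<\delta$ and Bob observes an odd ordinal $\eta<\delta$. Limit ordinals count as even. An asset is good if $\xi<\eta$ and bad otherwise. This is a variant of the puzzles of \citet{parikh} and \citet{hamkins}. We compare two rules, both of which satisfy the sure thing principle.

Under the first rule, an agent says \emph{buy} if she knows that the asset is good, and \emph{wait} otherwise. At stage $0$, Ann says \emph{buy} exactly when $\xi=0$, and in that case Bob joins her at stage $1$. At all other states both say \emph{wait} forever. One exchange produces a consensus, whatever $\delta$ is.

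The second rule adds a message: an agent who knows that the asset is bad says \emph{sell}. Now Ann's initial \emph{wait} matters. If $\eta=1$, it tells Bob that the asset is bad, and he says \emph{sell} at stage $1$. If he waits and $\xi=2$, Ann says \emph{buy} at stage $2$. In general, both say \emph{wait} until stage $\min\{\xi,\eta\}$. The holder of the smaller ordinal then announces the quality of the asset, and the other follows. A consensus at all states takes $\delta$ stages.

The first rule gives the bad states priority over the good ones. Under the second, \emph{wait} is a compromise between \emph{buy} and \emph{sell}. We shall see that this difference accounts for the contrast, and that under the second rule no other way of talking achieves consensus with fewer than $|\delta|$ possible conversations.

\section{Model}\label{sec:model}

\subsection{Setup}

We use the model of \citet{crescenzi} and work in ZFC. There are $n\geq2$ agents, a non-empty set $X$ of states and a set $A$ of messages. An \emph{event} is a non-empty subset of $X$. All agents use the same message function $f$, which assigns a message to every event. Agent $i$ talks to agent $j$ when $(i,j)$ is an edge of a directed graph $G$. Two assumptions are maintained throughout.

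\begin{assumption}[Sure thing principle, STP]
If an event $S$ is the union of a family of pairwise disjoint events, each with message $a$, then $f(S)=a$.
\end{assumption}

\begin{assumption}
The graph $G$ has a spanning subgraph that is symmetric and strongly connected.
\end{assumption}

We number the agents so that $1$ and $2$ talk to each other.

\subsection{Dialogues and consensus}

Each agent $i$ starts with a partition $P_i$ of $X$, and $P_i(x)$ is the block containing $x$. At an ordinal stage $t$, her block and her message at $x$ are
\begin{align*}
g_i^t(x)&=\{y\in P_i(x): m_j^s(y)=m_j^s(x)\text{ whenever } s<t\text{ and }(j,i)\in G\},\\
m_i^t(x)&=f(g_i^t(x)).
\end{align*}
The \emph{dialogue} is the sequence of profiles of partitions $g^t=(g_1^t,\dots,g_n^t)$. A \emph{consensus} holds at stage $t$ if $m_1^t(x)=\dots=m_n^t(x)$ for every $x$. The \emph{length} $\alpha^*$ of the dialogue is the least $t$ with $g^{t+1}=g^t$. \citet{crescenzi} proves that $\alpha^*$ is the first stage at which a consensus holds, and that $|\alpha^*|\leq n|X|$.

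We write $\lambda^+$ for the cardinal that follows $\lambda$. The ordinal product $n\cdot\gamma$ consists of $\gamma$ consecutive copies of $n$, so it exceeds $\gamma$ by at most a finite number.

\subsection{Priority rules}

\begin{definition}
A function $F$, defined on some of the non-empty subsets of a set $Y$, is a \emph{priority rule} if there are an ordinal $\gamma$ and maps $r:Y\to\gamma$ and $c:\gamma\to A$ such that
\[
F(S)=c\Big(\min_{x\in S}r(x)\Big)
\]
wherever $F$ is defined. We call $r(x)$ the \emph{rank} of $x$ and $\gamma$ the \emph{depth} of the ranking. The ranking is \emph{reduced} if $r$ is onto and $c(\rho)\neq c(\rho+1)$ whenever $\rho+1<\gamma$.
\end{definition}

\begin{definition}
A non-empty set $U$ is \emph{divided} for $F$ if every $x\in U$ belongs to some $V\subseteq U$ with $F(V)\neq F(U)$.
\end{definition}

Thus a divided set is covered by subsets that all dissent from it. Under the second rule of Section \ref{sec:example}, a good state and a bad state form a divided event.

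\section{Results}\label{sec:results}

We first study priority rules and then describe a way to build long dialogues. The three theorems follow.

\subsection{Short dialogues}

\begin{lemma}\label{lem:rank}
Let $\lambda$ be an infinite cardinal and let $F$ be defined on the non-empty subsets of $Y$ of size at most $\lambda$. Then $F$ is a priority rule if and only if none of these sets is divided. In that case $F$ has a reduced ranking.
\end{lemma}

\begin{proof}
Under a priority rule, an element of least rank in $U$ belongs to no dissenting subset of $U$. Hence no set is divided.

Conversely, suppose that no set is divided. Call $x$ \emph{decisive} in $Y'\subseteq Y$ if $x\in Y'$ and $F(V)=F(\{x\})$ whenever $x\in V\subseteq Y'$ and $|V|\leq\lambda$. Every non-empty $Y'$ has a decisive element. Otherwise, choose for each $x\in Y'$ such a set $V_x$ with $F(V_x)\neq F(\{x\})$. Starting from one element and closing under $x\mapsto V_x$ in $\omega$ steps, we obtain a set $U$ of size at most $\lambda$ that contains $V_x$ for each $x\in U$. One of $\{x\}$ and $V_x$ dissents from $U$, so $U$ is divided, a contradiction.

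Put $Y_0=Y$. Obtain $Y_{\rho+1}$ by deleting the decisive elements of $Y_\rho$, and take intersections at limits. Let $\gamma$ be the first ordinal with $Y_\gamma=\emptyset$, and give rank $\rho$ to the elements deleted at step $\rho$. Two such elements $x,y$ satisfy $F(\{x\})=F(\{x,y\})=F(\{y\})$. Call this message $c(\rho)$. A set with least rank $\rho$ lies in $Y_\rho$ and contains a decisive element of $Y_\rho$, so its message is $c(\rho)$. Finally, if $c(\rho+1)=c(\rho)$, the elements of rank $\rho+1$ would already have been decisive in $Y_\rho$. Hence the ranking is reduced.
\end{proof}

\begin{proposition}\label{prop:short}
If $f$ is a priority rule with a ranking of depth $\gamma$, then $\alpha^*\leq n\cdot\gamma+1$ for all initial partitions.
\end{proposition}

\begin{proof}
We show by induction on $\rho$ that, at a state of rank $\rho$, all messages are constant from stage $n\cdot(\rho+1)$ on. Fix $x$ of rank $\rho$ and put $\tau=n\cdot\rho$. At states of smaller rank, all messages are constant from $\tau$ on.

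Say that $i$ is \emph{sure} at stage $t$ if $g_i^t(x)$ contains no state of rank less than $\rho$. Once sure, she remains so and sends $c(\rho)$. If she is not sure at $t\geq\tau$, her messages at $x$ up to and including stage $t$ equal her messages at some state of smaller rank, so they are constant on $[\tau,t]$. Hence each agent changes her message at $x$ at most once after $\tau$. There is therefore a stage $\sigma$ with $\tau\leq\sigma\leq\tau+n$ such that $m_i^{\sigma+1}(x)=m_i^\sigma(x)$ for all $i$.

We claim that $m_i^t(x)=m_i^\sigma(x)$ for all $i$ and all $t>\sigma$. This is clear for agents who are sure at $\sigma+1$. For each other agent $i$, choose $y_i\in g_i^{\sigma+1}(x)$ of rank less than $\rho$. She receives the same messages at $x$ and at $y_i$ through stage $\sigma$. Suppose that all messages at $x$ are constant on $[\sigma,t)$. The same is true at $y_i$, so $y_i\in g_i^t(x)$. Thus
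\[
m_i^t(x)=m_i^t(y_i)=m_i^\sigma(y_i)=m_i^\sigma(x).
\]
The claim follows by induction on $t$, and this completes the induction on $\rho$.

At every state, the messages of stage $n\cdot\gamma+1$ repeat those of stage $n\cdot\gamma$. They therefore refine no partition.
\end{proof}

\subsection{Long dialogues}

All our long dialogues come from one construction. Fix an ordinal $\delta$. For $i=1,2$, let $\Sigma_i$ be a set of signals. Each signal has a \emph{level} at most $\delta$, and exactly one signal in $\Sigma_i$, written $*$, has level $\delta$. Let $E(s_1,s_2)$, for $s_1\in\Sigma_1$ and $s_2\in\Sigma_2$, be pairwise disjoint subsets of $X$, called \emph{cells}. The level of a cell is the smaller of the levels of its two signals. If $s\in\Sigma_i$ has level at least $\beta$, let $B_i^\beta(s)$ be the union of the cells of level at least $\beta$ whose $i$th signal is $s$.

\begin{definition}
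The cells form a \emph{ladder of height $\delta$} if:
\begin{enumerate}
\item[a)] every cell with a signal $*$ is non-empty, and every $\beta<\delta$ is the level of a signal in $\Sigma_1$ or $\Sigma_2$;
\item[b)] for all $\beta<\delta$, $i\in\{1,2\}$ and $s\in\Sigma_i$ of level at least $\beta$, we have $f(B_i^\beta(s))=f(B_i^\beta(*))$ if and only if the level of $s$ exceeds $\beta$.
\end{enumerate}
\end{definition}

The initial partitions \emph{generated} by a family of cells are as follows. For $i=1,2$, the blocks of $P_i$ are the sets $B_i^0(s)$, together with the set of states outside all cells if there are any. Every other agent has the partition $\{X\}$.

\begin{proposition}\label{prop:ladder}
The partitions generated by a ladder of height $\delta$ give $\alpha^*\geq\delta$. If $x\in E(s_1,s_2)$ and this cell has level at least $\beta$, then $g_i^\beta(x)=B_i^\beta(s_i)$ for $i=1,2$.
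\end{proposition}

\begin{proof}
By induction on the stage, every message of an agent $j\geq3$ is a function of the earlier messages of agents $1$ and $2$. Those two agents know all these messages, so they learn only from each other.

We prove the formula by induction on $\beta$. It holds at $0$, and it passes to limits by taking intersections. Suppose that it holds at $\beta$ and that $x$ lies in a cell of level greater than $\beta$. Agent $2$ then sends $f(B_2^\beta(*))$. By b), the states of $B_1^\beta(s_1)$ at which she sends this message are those at which her signal has level greater than $\beta$. They form $B_1^{\beta+1}(s_1)$. The same argument applies with the agents exchanged.

By a), at every stage $\beta<\delta$ one of $B_1^\beta(*)$ and $B_2^\beta(*)$ loses a non-empty cell. Hence $g^{\beta+1}\neq g^\beta$.
\end{proof}

One pattern will be used several times. In the \emph{alternating pattern} of height $\delta$, the set $\Sigma_1$ consists of $\delta$ and the odd ordinals below it, the set $\Sigma_2$ consists of $\delta$ and the even ordinals below it, and each signal is its own level.

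\begin{lemma}\label{lem:alt}
Let $(c_\beta)_{\beta\leq\delta}$ be messages with $c_\beta\neq c_{\beta+1}$ for $\beta<\delta$. Suppose that the cells of the alternating pattern are non-empty and that every union of cells with least level $\beta$ has message $c_\beta$. Then the cells form a ladder.
\end{lemma}

\begin{proof}
Fix $\beta<\delta$. Let $i$ be the agent who has $\beta$ among her signals. The other agent $j$ has $\beta+1$ among hers. Every set $B_j^\beta(s)$ has message $c_\beta$. The set $B_i^\beta(s)$ has message $c_\beta$ if $s=\beta$, and $c_{\beta+1}$ if $s>\beta$.
\end{proof}

\subsection{Arbitrary message functions}

The STP says nothing directly about a union of events with different messages. The next lemma shows that short dialogues restrict such unions. The union must follow one of its two parts, and the choice cannot depend on their order.

\begin{lemma}\label{lem:order}
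Let $\lambda$ be an infinite cardinal and $\alpha<\lambda^+$. Suppose that there is no ladder of height $\alpha$. Let $S_k,T_k$, for $k<\lambda^+$, be events such that events with different indices are disjoint. Suppose that, for all $k<l$,
\[
f(S_k)=b,\qquad f(T_k)=b',\qquad f(S_k\cup T_l)=e,\qquad f(T_k\cup S_l)=e'.
\]
Then $e=e'\in\{b,b'\}$.
\end{lemma}

\begin{proof}
If $b=b'$, apply the STP. Assume $b\neq b'$. Each construction below has at most $\lambda$ cells, so we can give every cell $\lambda$ indices of its own from any prescribed set of $\lambda$ indices.

Suppose first that $e\notin\{b,b'\}$. Let the signals of both agents be the ordinals up to and including $\alpha$, each being its own level. Let $E(\xi,\eta)$ be a union of $\lambda$ events $S_k$ if $\xi<\eta$, and a union of $\lambda$ events $T_l$ if $\xi>\eta$. Let $E(\alpha,\alpha)$ consist of $\lambda$ events of each kind, and leave the other diagonal cells empty. Use only indices with $k<\lambda\leq l$. For $\beta<\alpha$, the set $B_i^\beta(\beta)$ consists of events of one kind, so its message is $b$ or $b'$. For $s>\beta$, the set $B_i^\beta(s)$ consists of $\lambda$ events of each kind. Pairing them off and applying the STP shows that its message is $e$. This is a ladder of height $\alpha$, a contradiction. Hence $e\in\{b,b'\}$, and by symmetry $e'\in\{b,b'\}$.

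Suppose next that $e=b$ and $e'=b'$, so that the earlier event always prevails. Take the alternating pattern of height $\alpha$. Let a cell of level $\beta$ be a union of $\lambda$ events $S_k$ if $\beta$ is even, and of $\lambda$ events $T_k$ if $\beta$ is odd, with $\lambda\cdot\beta\leq k<\lambda\cdot(\beta+1)$. Consider a union of cells with least level $\beta$. It contains $\lambda$ events from level $\beta$. It contains at most $\lambda$ events of the other kind, and they all have larger indices. Pair each of them with a different event from level $\beta$. By the STP, the union has message $b$ if $\beta$ is even and $b'$ if $\beta$ is odd. Lemma \ref{lem:alt} gives a ladder, again a contradiction.

Suppose finally that $e=b'$ and $e'=b$. The two decompositions
\[
(S_0\cup T_1)\cup(S_2\cup T_3)\cup\cdots=S_0\cup(T_1\cup S_2)\cup(T_3\cup S_4)\cup\cdots
\]
give the same event the messages $b'$ and $b$. This is impossible, so $e=e'$.
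\end{proof}

To find events that are this regular we use the theorem of \citet{er}. It states that, if $\mu$ is an infinite cardinal and the two-element subsets of a set of size $(2^\mu)^+$ are colored with $\mu$ colors, then there is a subset of size $\mu^+$ whose pairs all have the same color.

\begin{proposition}\label{prop:few}
Let $\lambda$ be an infinite cardinal with $|A|\leq2^\lambda$, and let $\alpha<\lambda^+$. If there is no ladder of height $\alpha$, then every family of pairwise disjoint divided events of size at most $\lambda$ has at most $2^{2^\lambda}$ members.
\end{proposition}

\begin{proof}
Put $\mu=2^\lambda$, and suppose that there is such a family of size $(2^\mu)^+$.

\emph{Step 1: making the events alike.} Each member of the family can be described by a set $U\subseteq\lambda$, a bijection from $U$ onto that member, and sets $V_u$ with $u\in V_u\subseteq U$, one for each $u\in U$, whose images dissent from it. There are at most $\mu$ possible pairs $(U,(V_u)_{u\in U})$. We may therefore assume that all members have the same pair. Index them by ordinals. For $S\subseteq U$, write $S_k$ for the image of $S$ in the $k$th member, and call it a \emph{copy} of $S$.

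Let $\mathcal S$ consist of the non-empty sets in the algebra of subsets of $U$ generated by the singletons and the sets $V_u$. Then $|\mathcal S|\leq\lambda$. Color a pair $k<l$ by the list
\[
\big(f(S_k),\,f(S_k\cup T_l)\big)_{S,T\in\mathcal S}.
\]
There are at most $\mu^\lambda=\mu$ colors. By the Erd\H os--Rado theorem we can retain a subfamily, indexed in increasing order by $\lambda^+$, on which
\[
f(S_k)=v(S),\qquad f(S_k\cup T_l)=h(S,T)\qquad(k<l,\ S,T\in\mathcal S)
\]
for some functions $v$ and $h$. Note that $v(V_u)\neq v(U)$ for all $u$. By Lemma \ref{lem:order}, $h$ is symmetric. Hence $f(S_k\cup T_l)=h(S,T)$ whenever $k\neq l$.

\emph{Step 2: a set prevails over its subsets.} We claim that $h(S,T)=v(S)$ whenever $S,T\in\mathcal S$ and $T\subseteq S$. For $T=S$ this is the STP. Otherwise let $N=S\setminus T\in\mathcal S$, and consider
\[
Y=\bigcup_{k<\omega}S_k,\qquad Y'=\bigcup_{k<\omega}(S_{2k}\cup T_{2k+1}).
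\]
The STP gives $f(Y)=v(S)$ and $f(Y')=h(S,T)$. Each of $Y$ and $Y'$ is also a disjoint union of $\aleph_0$ copies of $N$ and $\aleph_0$ copies of $T$. These copies can be paired off so that each pair has a copy of $N$ and a copy of $T$ with different indices. Thus $f(Y)=h(N,T)=f(Y')$, which proves the claim.

The claim has the following consequence.
\begin{itemize}
\item[($\dagger$)] Let $S\in\mathcal S$. Consider a union of $\lambda$ copies of subsets of $S$ that belong to $\mathcal S$, all with different indices. If $\lambda$ of them are copies of $S$ itself, the union has message $v(S)$.
\end{itemize}
To see this, pair each copy of a proper subset with a different copy of $S$ and apply the STP.

\emph{Step 3: a ladder.} Let $\Sigma_1=\Sigma_2=(\alpha\times U)\cup\{*\}$, where $(\beta,u)$ has level $\beta$. For each $i\in\{1,2\}$, each $\beta<\alpha$ and each signal $s$ of the other agent with level greater than $\beta$, do the following.
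\begin{itemize}
\item Take $\lambda$ copies of $U$. From each copy, put the image of $u$ in the cell where $i$ has signal $(\beta,u)$ and the other agent has signal $s$.
\item For every $u\in U$, put $\lambda$ copies of $V_u$ in that same cell.
\end{itemize}
Finally, put $\lambda$ copies of $U$ in $E(*,*)$, and leave all other cells empty. Use a new index for every copy. Only $\lambda$ indices are needed.

The set $B_i^\beta((\beta,u))$ consists of $\lambda$ copies of $V_u$ and $\lambda$ copies of $\{u\}$. By ($\dagger$), its message is $v(V_u)$. Now let $s$ have level greater than $\beta$. Then $B_i^\beta(s)$ contains $\lambda$ whole copies of $U$, because it includes the cells in which the other agent has signal $(\beta,u)$, for every $u$. The rest of it consists of further copies of $U$, of the sets $V_u$ and of singletons. By ($\dagger$), its message is $v(U)$. The cells form a ladder of height $\alpha$, a contradiction.
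\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be any message function satisfying the STP. Let $\lambda$ be an infinite cardinal with $|A|\leq2^\lambda$, and let $\alpha<\lambda^+$. Suppose that $\alpha^*<\alpha$ for all initial partitions. Then there is a set $Z\subseteq X$ with $|Z|\leq2^{2^\lambda}$ such that, on the events $S\subseteq X\setminus Z$ with $|S|\leq\lambda$, the function $f$ is a priority rule with a ranking of depth at most $\alpha$.
\end{theorem}

\begin{proof}
Put $\mu=2^\lambda$ and call an event \emph{small} if its size is at most $\lambda$. By Proposition \ref{prop:ladder}, there is no ladder of height $\alpha$. Let $Z_0$ be the union of a maximal family of pairwise disjoint small divided events. By Proposition \ref{prop:few}, $|Z_0|\leq2^\mu$. No small event in $X\setminus Z_0$ is divided. Lemma \ref{lem:rank} therefore gives a reduced ranking $(r,c)$ of $X\setminus Z_0$ that represents $f$ on small events.

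This ranking has at most $\mu$ ranks. Otherwise some pair of messages $(b,b')$ would equal $(c(\rho_k),c(\rho_k+1))$ along an increasing sequence $(\rho_k)_{k<\lambda^+}$ of even ordinals. Here $b\neq b'$. Let $S_k$ and $T_k$ be singletons of ranks $\rho_k$ and $\rho_k+1$. They satisfy the hypotheses of Lemma \ref{lem:order} with $e=b$ and $e'=b'$, which is impossible.

Obtain $Z$ by adding to $Z_0$ every rank that has fewer than $\lambda$ states. Then $|Z|\leq2^\mu$. Apply the construction in Lemma \ref{lem:rank} again, to $X\setminus Z$. In a union of old ranks, whether a state is decisive depends only on its old rank. Hence every rank of the new reduced ranking is a union of old ranks, and so has at least $\lambda$ states.

Suppose that the new depth exceeds $\alpha$. Fill each cell of the alternating pattern of height $\alpha$ with a single state whose new rank is the level of the cell, using different states for different cells. Every union of cells is small, so Lemma \ref{lem:alt} gives a ladder of height $\alpha$. This contradiction shows that the depth is at most $\alpha$.
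\end{proof}

The bound on $Z$ does not depend on $X$. The bound on the depth matches Proposition \ref{prop:short} up to finitely many stages: priority rules of depth $\alpha$ have dialogues of length at most $n\cdot\alpha+1$.

\subsection{Anonymous message functions}

State spaces are often large because there is much to know about other people, even when there is little to know about payoffs. Let $\Theta$ be a set of states of nature, and let $\pi(x)\in\Theta$ be the state of nature at $x$. In this subsection we assume that every set $\pi^{-1}(\theta)$ has the same infinite size $\kappa\geq|\Theta|$. We call $f$ \emph{anonymous} if $f(S)=f(S')$ whenever some bijection from $S$ to $S'$ preserves $\pi$.

\begin{lemma}\label{lem:anon}
An anonymous $f$ has the form $f(S)=\varphi(\pi(S))$. Moreover, if $\varphi$ takes the value $a$ on every member of a non-empty family of sets, it takes the value $a$ on their union.
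\end{lemma}

\begin{proof}
Put $\varphi(V)=f(\pi^{-1}(V))$. If $\pi(S)=V$, then $\pi^{-1}(V)$ can be partitioned into $\kappa$ events, each related to $S$ by a bijection that preserves $\pi$. The STP gives $f(S)=\varphi(V)$. For the second statement, pass to a subfamily of at most $|\Theta|$ sets with the same union. Choose pairwise disjoint events with these sets as images, and apply the STP.
\end{proof}

Conversely, every $\varphi$ with this union property defines an anonymous message function satisfying the STP, for every $\kappa$. So we can hold $\varphi$ fixed and let the state space grow. We call $\varphi$ \emph{selective} if
\[
\varphi(V\cup V')\in\{\varphi(V),\varphi(V')\}\qquad\text{for all non-empty }V,V'\subseteq\Theta.
\]
Every priority rule is selective.

We also allow other ways of talking. Given the initial partitions, a \emph{procedure} runs for some ordinal number of stages. At each stage and along each edge of $G$, it prescribes an arbitrary message as a function of the sender's initial block and the messages she has received. An agent's final block at $x$ consists of the states in her initial block at which she receives the same messages as at $x$. The procedure \emph{yields consensus} if, at every state, $f$ takes the same value on the final blocks of all agents. The \emph{transcript} at $x$ is the record of all messages sent at $x$. The \emph{size} of the procedure is the number of different transcripts. Full disclosure always yields consensus and has size at most $\kappa$.

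\begin{theorem}\label{thm:anon}
Let $f$ be anonymous.
\begin{enumerate}
\item[a)] Suppose that $\varphi$ is a priority rule, with a reduced ranking of depth $\gamma$. Then always $\alpha^*\leq n\cdot\gamma+1$. For every $\delta<\gamma$, some initial partitions give $\alpha^*\geq\delta$.
\item[b)] Suppose that $\varphi$ is not a priority rule. For every $\delta<\kappa^+$, some initial partitions give $\alpha^*\geq\delta$, with equality if $n=2$.
\item[c)] Suppose that $\varphi$ is selective. For all initial partitions there is a procedure that yields consensus and has size at most $2^{|\Theta|}$ if $\Theta$ is infinite, and at most $(2^{|\Theta|}+1)^{n|\Theta|}$ if $\Theta$ is finite.
\item[d)] Suppose that $\varphi$ is not selective. For some initial partitions, every procedure that yields consensus has size $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{a)} The upper bound is Proposition \ref{prop:short}. For the lower bound, fill each cell of the alternating pattern of height $\delta$ with one state whose state of nature has rank equal to the level of the cell. There are at most $\kappa$ cells, so the states can be chosen distinct. Apply Lemma \ref{lem:alt} and Proposition \ref{prop:ladder}.

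\emph{b)} By Lemma \ref{lem:rank}, some $U\subseteq\Theta$ is divided for $\varphi$. Put $a=\varphi(U)$. For each $u\in U$, choose $V_u$ with $u\in V_u\subseteq U$ and $\varphi(V_u)\neq a$. Let $\Sigma_1=\Sigma_2=(\delta\times U)\cup\{*\}$, where $(\beta,u)$ has level $\beta$. Choose disjoint cells as follows. If the two signals have different levels and the lower one is $(\beta,u)$, the cell has image $V_u$ under $\pi$. The cell $E(*,*)$ has image $U$. All other cells are empty.

The image of $B_i^\beta((\beta,u))$ is $V_u$. If $s$ has level greater than $\beta$, the image of $B_i^\beta(s)$ is $\bigcup_uV_u=U$. So the cells form a ladder, and $\alpha^*\geq\delta$.

Now let $n=2$. We show that a consensus holds at stage $\delta$. At that stage the two agents have the same block at states in $E(*,*)$ and at states outside all cells. Consider a state in a cell of level $\beta<\delta$. Say that agent $1$ has the lower signal $(\beta,u)$, and put $b=\varphi(V_u)$. Let $C$ be the union of the cells in which agent $1$ has a signal $(\beta,u')$ with $\varphi(V_{u'})=b$ and agent $2$ has a signal of level greater than $\beta$. By Proposition \ref{prop:ladder}, the messages of stage $\beta$ make $C$ a union of blocks for both agents. At stage $\beta+1$, each of these blocks has as its image a union of sets $V_{u'}$ with message $b$. By Lemma \ref{lem:anon}, both agents send $b$ throughout $C$, and their blocks in $C$ never change again. Hence $\alpha^*\leq\delta$.

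\emph{c)} The procedure consists of rounds. In each round every agent announces a \emph{label}, which is a subset of $\Theta$ or a special symbol $\top$. The agents relay the labels along $G$ for $n$ stages, after which everyone knows all the labels and has learned nothing else. So, at the start of any round, agent $i$'s block is $P_i(x)\cap R$, where $R$ is the event consistent with all earlier labels.

To define the labels, put $a=f(R)$ and perform the following calculation, which requires no communication. Consider the initial blocks of all agents that meet $R$, and put $R_0=R$. At step $\xi$, retire every block $B$, not retired before, for which $B\cap R_\xi$ is empty or has a message other than $a$. Give it the label $\pi(B\cap R_\xi)$. Obtain $R_{\xi+1}$ by removing these blocks from $R_\xi$, and take intersections at limits. The calculation eventually stabilizes at a set $R_\infty$. The blocks that are never retired get the label $\top$. Each agent announces the label of her own initial block.

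If everyone announces $\top$, the event consistent with the labels is $R_\infty$. Every agent's block is now of the form $B\cap R_\infty$ with $B$ not retired, so it has message $a$. The agents stop, and from then on send a constant message.

Otherwise, let $R'$ be the new event consistent with the labels. For $y\in R'$, consider the first step $\xi$ at which one of the $n$ blocks containing $y$ is retired. Then $y\in R_\xi$, so $\pi(y)$ belongs to the label of that block. Hence $\pi(R')\subseteq V\subseteq\pi(R)$, where $V$ is the union of the non-empty subsets of $\Theta$ just announced. There are at most $n$ of these sets, and none has message $a$. Since $\varphi$ is selective, $\varphi(V)\neq a=\varphi(\pi(R))$. Therefore $\pi(R')$ is a proper subset of $\pi(R)$.

At any given state, then, the set $\pi(R)$ shrinks strictly in every round until the agents stop, and it is never empty. If $\Theta$ is finite, they stop within $|\Theta|$ rounds, which gives the stated bound. If $\Theta$ is infinite, they stop before round $|\Theta|^+$. The number of transcripts is then at most $|\Theta|^+\cdot(2^{|\Theta|})^{|\Theta|}=2^{|\Theta|}$.

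\emph{d)} Choose $V,V'$ such that $a=\varphi(V\cup V')$ differs from both $\varphi(V)$ and $\varphi(V')$. For even $\xi<\kappa$ and odd $\eta<\kappa$, choose disjoint cells $E(\xi,\eta)$, with image $V$ if $\xi<\eta$ and image $V'$ if $\xi>\eta$. Agent $1$ observes $\xi$ and agent $2$ observes $\eta$. The states outside all cells form one further block for both, and the other agents observe nothing.

Take a procedure that yields consensus. Its transcript is constant on each cell. So, within the union of the cells, the final blocks of agents $1$ and $2$ are unions of cells. Such a block has message $a$ exactly when it contains both a cell with $\xi<\eta$ and a cell with $\xi>\eta$.

We claim that no such block has message $a$. Otherwise, among the cells on which the common final message is $a$, choose $E(\xi,\eta)$ with $\min\{\xi,\eta\}$ least. If $\xi<\eta$, agent $1$'s final block also contains a cell $E(\xi,\eta')$ with $\eta'<\xi$. Her message there is $a$, so the common message is $a$, contrary to minimality. If $\eta<\xi$, use agent $2$'s block instead.

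Suppose that $E(\xi,\xi+1)$ and $E(\xi',\xi'+1)$ have the same transcript for some even $\xi<\xi'$. Then $E(\xi',\xi+1)$ has that transcript too. Indeed, by induction on the stage, agent $1$ acts there as on the second cell, agent $2$ acts as on the first, and everyone else acts as on both. Thus $E(\xi',\xi+1)$ and $E(\xi',\xi'+1)$ lie in one final block of agent $1$. Since $\xi+1<\xi'<\xi'+1$, this contradicts the claim. The $\kappa$ cells $E(\xi,\xi+1)$ therefore have different transcripts.
\end{proof}

As $\kappa$ grows, anonymous rules thus fall into three classes. Priority rules have bounded dialogues. Selective rules that are not priority rules have unbounded dialogues but admit a bounded shortcut. All other rules admit no shortcut, and in the worst case they need as many transcripts as full disclosure.

The two rules of Section \ref{sec:example} belong to the first and third classes. For the second class, let $\Theta=\mathbb N$ be a set of losses and let agents report the worst case, $\varphi(V)=\sup V\in\mathbb N\cup\{\infty\}$. This rule is selective, and $\mathbb N$ is divided by its singletons.

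\subsection{Bayesian agents}

Theorem \ref{thm:main} is silent about countable state spaces, and Bayesian agents are not covered by Theorem \ref{thm:anon}. The same dichotomy holds for them nevertheless.

Let $\Theta$ be finite and let $\psi:\Delta(\Theta)\to A$ assign a message to each belief about nature. Assume that every set $\psi^{-1}(a)$ is convex. A \emph{Bayesian model} consists of a countable set $X$, a prior with full support, a map $\pi:X\to\Theta$ and initial partitions. The message $f(S)$ is the value of $\psi$ at the conditional distribution of $\pi$ given $S$. The STP holds because a convex set in finite dimension is closed under countable convex combinations. Every dialogue has countable length by Crescenzi's bound.

\begin{theorem}\label{thm:bayes}
Suppose that $A$ is countable. Exactly one of the following holds.
\begin{enumerate}
\item[a)] There is a priority rule $\varphi$ on $\Theta$ with $\psi(p)=\varphi(\operatorname{supp}p)$ for all $p$, and $\alpha^*\leq n|\Theta|+1$ in every Bayesian model.
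\item[b)] For every countable ordinal $\delta$, some Bayesian model has $\alpha^*\geq\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\psi(p)=\varphi(\operatorname{supp}p)$ for some $\varphi$. If $\varphi$ is a priority rule, Proposition \ref{prop:short} gives a). If it is not, build the ladder of Theorem \ref{thm:anon} b) with finite cells, and let $X$ be their union. For countable $\delta$ this set is countable, and any prior with full support gives b).

Now suppose that two beliefs with the same support have different messages. The level sets of $\psi$ cut the segment between them into countably many intervals, at least two of which are non-empty. By a theorem of \citet{sierpinski}, a compact interval cannot be partitioned into countably many closed sets with at least two non-empty. So one of our intervals, with message $a$ say, omits one of its endpoints $p$. We can therefore choose a small vector $d$ along the segment such that $p+zd$ is a belief with the same support as $p$ for all $z\in[-1,1]$, and
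\[
\psi(p)\neq a,\qquad \psi(p+zd)=a\quad\text{for }0<z\leq1.
\]

Fix a countable $\delta\geq1$ and positive numbers $(w_\xi)_{\xi<\delta}$ with sum $1$. The signals of both agents are the ordinals up to and including $\delta$, each being its own level. The cells $E(\xi,\xi)$ with $\xi<\delta$ are empty. Each other cell has a weight and a tilt $z$:
\[
\begin{array}{lcc}
\text{cell}&\text{weight}&\text{tilt}\\ \hline
E(\xi,\eta),\quad \xi,\eta<\delta,\ \xi\neq\eta&w_\xi w_\eta&1\\
E(\xi,\delta)\text{ and }E(\delta,\xi),\quad \xi<\delta&w_\xi&-\sum_{\xi<\eta<\delta}w_\eta\\
E(\delta,\delta)&2&1
\end{array}
\]
Such a cell contains one state for each $\theta\in\operatorname{supp}p$. Its prior probability is proportional to its weight, and the conditional distribution of $\pi$ on it is $p+zd$. Let $X$ be the union of the cells.

On a union of cells, the conditional distribution is $p+\bar zd$, where $\bar z\leq1$ is the weighted average of the tilts. For $\beta\leq\xi<\delta$, the weighted sum of the tilts over $B_i^\beta(\xi)$ is
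\[
w_\xi\sum_{\beta\leq\eta<\delta,\ \eta\neq\xi}w_\eta-w_\xi\sum_{\xi<\eta<\delta}w_\eta=w_\xi\sum_{\beta\leq\eta<\xi}w_\eta.
\]
This is zero if $\xi=\beta$ and positive if $\xi>\beta$. Over $B_i^\beta(\delta)$ the weighted sum is at least $2-1>0$. Hence $B_i^\beta(\xi)$ has message $a$ exactly when $\xi>\beta$. The cells form a ladder of height $\delta$, and b) follows from Proposition \ref{prop:ladder}.
\end{proof}

For example, let $\psi$ select an action with highest expected utility from a finite set, with ties broken by a fixed order. Its level sets are convex. In case a), one action is chosen at all beliefs with full support, so by continuity it is optimal in every state of nature. Every decision problem without such an action falls under b).

\section{Discussion}\label{sec:discussion}

\subsection{Related literature}

The literature on dialogues grew out of the agreement theorem of \citet{aumann}. \citet{gp} study the exchange of posteriors, \citet{cave} and \citet{bacharach} replace posteriors with abstract decisions, and \citet{pk} and \citet{krasucki} allow private communication. The closest papers to ours are \citet{crescenzi}, whose model and convergence theorem we use, and \citet{parikh}.

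The existence of transfinite dialogues is not new. \citet{parikh} obtains them from announcements of ignorance on countable state spaces, \citet{hamkins} gives a puzzle of the same kind, and Crescenzi's example has length $\omega\cdot2+2$. Our ladders abstract the successive elimination at work in these examples. Transfinite ordinals also arise in knowledge hierarchies \citep{hs} and in the elimination of strategies \citep{lipman}. These works treat particular rules or operators. Our contribution is to start from an arbitrary rule and to show that it either produces long dialogues or has a specific form.

\citet{dr} prove static and dynamic agreement theorems for a common well-founded plausibility order, and show that well-foundedness is needed for their static result. \citet{schipper} proves agreement theorems for ranking functions on finite state spaces. In both papers the order is a primitive, whereas ours is derived from the length of dialogues. Our requirement is also stronger, since the message may not depend on which states of the first rank remain possible. The closure under overlapping unions in Lemma \ref{lem:anon} is a condition of \citet{rw}.

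\citet{aaronson} introduced the comparison between the standard dialogue and arbitrary protocols, for approximate Bayesian agreement with high probability. We require exact agreement at every state, and our results do not bear on his quantitative questions. The last step in the proof of Theorem \ref{thm:anon} d) is the usual fooling set argument for comparing two numbers \citep{kn}.

\subsection{The scope of Theorem \ref{thm:main}}

The exceptional set cannot be dropped. Consider a Bayesian model in which agents announce their beliefs, so that $\psi(p)=p$. By countable additivity, each message at stage $\omega$ is the limit of the sender's earlier messages. It tells the receiver nothing new, and so $\alpha^*\leq\omega$; see \citet{nielsen} for general probability spaces. This message function is not a priority rule once $\pi$ takes two values. The same example shows that Theorem \ref{thm:bayes} needs countably many messages.

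We do not know whether the bound $2^{2^\lambda}$ is optimal. Theorem \ref{thm:main} also says nothing about events of size greater than $\lambda$. For message functions that are neither anonymous nor Bayesian, it therefore gives a necessary condition for short dialogues and not a full characterization.

\subsection{Expressive power}

Among anonymous rules, a richer vocabulary need not shorten dialogues. Every anonymous rule with two messages is a priority rule. Indeed, the dissenting subsets of a divided set would all have the same message, which contradicts Lemma \ref{lem:anon}. At the other extreme, agents who report everything they know about nature use $\varphi(V)=V$. If $|\Theta|\geq2$, this rule is not selective, so no procedure of bounded size brings them to a consensus.

\subsection{Apparent agreement}

Consider two agents with an anonymous rule and a finite set $\Theta$. Let $R$ be the event consistent with their past messages, and let $R_i\subseteq R$ be the event on which $i$ sends her current message. By the STP, that message is $\varphi(\pi(R_i))$. If the two messages differ, then $\pi(R_1)\neq\pi(R_2)$, so $\pi(R_1\cap R_2)$ is a proper subset of $\pi(R)$. At any state, the agents therefore openly disagree at no more than $|\Theta|-1$ stages. At all other stages they send the same message, and unless they follow a priority rule, this agreement can last for any ordinal number of stages and then break down.

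\end{document}
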